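# Exact Decoherence from One Prepared Mode of a Stable Environment: Criterion, Optimal Energy Cost and Examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the usual models of environment-induced decoherence, the coherences of a measured system vanish at best asymptotically. Galapon [*EPL* **113**, 60007 (2016)] and Besagas, Lima and Galapon [arXiv:1808.02645] showed that a momentum-limited probe and pointer give exact decoherence and exactly orthogonal pointer states at a finite time. Their model omits the free Hamiltonians, its energy is unbounded below, and they left open whether the standard environment models can be made exact. We answer this question for a conserved observable coupled linearly to bosonic fields. All free Hamiltonians are kept, and the total Hamiltonian is time independent and bounded below. For every continuum spectral density and every $\tau>0$, preparing one mode of each field makes both decoherence and orthogonality exact for all $t\ge\tau$. For infrared-regular fields of any spectral type, this is possible if and only if the vacuum coherence has no complete revivals. For Ohmic and sub-Ohmic fields, the initial states that become exact at some finite time are dense. As $\tau\to0$, the least energy that a continuum field must hold is asymptotic to $\pi^2\hbar^2/(4a_0^2\Lambda\tau^2)$, where $a_0$ is the smallest eigenvalue gap of the observable and $a_0^2\Lambda$ is the reorganization energy. We illustrate the results with a spin-1/2 particle and a quantum harmonic oscillator.

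**PACS numbers:** 03.65.Ta, 03.65.Yz

## 1 Introduction

A measurement is expected to end with an unambiguous record. Unitary evolution instead leaves the system entangled with the apparatus. Environment-induced decoherence theory (EIDT) explains how this state becomes a statistical mixture when unobserved degrees of freedom are traced out [1, 2]. In its usual models the explanation is approximate in two respects: (i) the coherences become small without vanishing, and (ii) the pointer states are only nearly orthogonal. The same is true of spectrum broadcast structure, the requirement that several observers hold perfect copies of the outcome [3]. In the thermal spin-boson model, for instance, the decoherence factor and the fidelity of the pointer states are nonzero at every finite time [4].

Galapon [5] removed (i) and (ii) in a model whose apparatus consists of an unobserved probe and a pointer, both prepared in momentum-limited states. Besagas, Lima and Galapon [6] rederived this result from the von Neumann equation and worked out examples. They closed by suggesting that every measurement Hamiltonian might admit such initial states, and they proposed to look for them in the models of EIDT.

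Other routes to exactness are known. The Coleman–Hepp model [7] writes a perfect record, using a kinetic energy that is unbounded below. Burgarth and Facchi [8] (see also [9]) showed that positivity of the Hamiltonian does not by itself restrict the dephasing of a qubit, by splitting a two-sided operator into positive parts designed for that purpose. Marcantoni and Merkli [10] obtain complete decoherence in a bosonic reservoir in the limit of infinite coupling. Eisert's finite-time result [11] concerns mixtures of nonorthogonal Gaussian states. On the negative side, ideal measurements cannot be made with full-rank thermal pointers and finite resources [12], or by finite-dimensional equilibration [13]. An apparatus that switches itself on sharply must have a Hamiltonian unbounded below [14].

Three issues remain in References [5, 6]. The free Hamiltonians are neglected. The energy is unbounded below, so that a coupling left on accelerates the probe forever. Finally, the cost of exactness is not determined.

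The goal of this paper is to resolve these issues in the standard bosonic model of pure decoherence [15], at arbitrary finite coupling. We give a criterion for exact and permanent decoherence with orthogonal pointer states (Theorem 3.3). We determine when the states that achieve it are dense (Theorem 3.4), and we find their least energy at short times, including the constant (Theorem 4.1). The idea of separating compact supports comes from [5]. Our addition is a choice of field quadrature for which the supports never meet again, even though the dynamics is stable.

Section 2 reviews the probe–pointer model. Section 3 treats the bosonic apparatus, Section 4 the energy cost, and Section 5 two examples. We set $\hbar=1$.

## 2 Review: Exact Decoherence with a Momentum-Limited Probe and Pointer

Let $A=\sum_k a_k|\varphi_k\rangle\langle\varphi_k|$ be the measured observable. It has at least two eigenvalues, possibly infinitely many, and $a_0=\inf_{k\ne l}|a_k-a_l|>0$. The apparatus is a tensor product of *parts* $j=0,\dots,N$. Part $0$ is the unobserved probe and the others are pointers. The Hamiltonian is

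$$H=\sum_k|\varphi_k\rangle\langle\varphi_k|\otimes(\varepsilon_k+H_k),\qquad U_k(t)=e^{-itH_k},\tag{1}$$

where the system energies $\varepsilon_k$ are bounded below. For an initial state $\rho_S\otimes\sigma$, the $(k,l)$ block of the evolved state is proportional to $U_k\sigma U_l^\dagger$. Let $\rho_k^j(t)$ be the marginal of $U_k\sigma U_k^\dagger$ on part $j$.

We call the apparatus state $\sigma$ **$\tau$-exact** if, for all $t\ge\tau$ and $k\neq l$,

$$\mathrm{Tr}_0\big[U_k(t)\,\sigma\,U_l(t)^\dagger\big]=0,\qquad \rho_k^j(t)\rho_l^j(t)=0\quad(j=1,\dots,N).\tag{2}$$

The first condition is exact decoherence of the system together with the pointers. The second is exact orthogonality of the pointer states.

We say that part $j$ *holds a record* at time $t$ if there are mutually orthogonal projections $R_k$, acting on that part alone, with $R_kU_k(t)\sigma=U_k(t)\sigma$ for every $k$.

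**Lemma 2.1.** *If the probe holds a record, the first condition in (2) holds. If pointer $j$ holds a record, the second holds for that $j$.*

*Proof.* We have $U_k\sigma U_l^\dagger=R_kU_k\sigma U_l^\dagger R_l$. The partial trace over the probe is cyclic for probe operators, and $R_lR_k=0$. For a pointer, $\rho_k^j=R_k\rho_k^jR_k$. ∎

The model of [5, 6] is the case $K=0$ of

$$H_k=K(P,\Pi)+\alpha a_kQ+\beta PB,\qquad \alpha,\beta>0.\tag{3}$$

Here $(Q,P)$ and $(B,\Pi)$ are the canonical pairs of the probe and pointer. We have added a free Hamiltonian $K$, which may be any smooth real function of the momenta.

In the momentum representation, (3) transports wave functions along the area-preserving flow

$$F_t(p,s)=\big(p-\alpha a_kt,\; s-\beta pt+\tfrac12\alpha\beta a_kt^2\big),$$

that is, $(U_k(t)\psi)\circ F_t=\exp\big(-i\int_0^tK\circ F_u\,du\big)\psi$. This unitary group preserves $C_c^\infty(\mathbb R^2)$, so its generator is the closure of (3) on that domain [16, Theorem VIII.10].

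Suppose that $\sigma$ is supported in $|p|\le\kappa_0$, $|s|\le b_0$. The momentum supports for different $k$ are disjoint for the probe and for the pointer, respectively, when

$$\alpha a_0t>2\kappa_0,\qquad \tfrac12\alpha\beta a_0t^2>2b_0+2\beta\kappa_0t.\tag{4}$$

With $\beta=2\lambda/\alpha t^2$ these are the decoherence and orthogonality conditions of [5, 6]. By Lemma 2.1 they remain valid for mixed states and for every $K$. No choice of $K$ makes the model stable, however. For $a_k\ne0$, a translation in $Q$ lowers the energy without bound.

## 3 On exact decoherence in a stable bosonic apparatus

Each part is now a bosonic field, and we suppress the index $j$ when discussing one part. The field has a one-particle space $\mathfrak h$, a positive injective frequency operator $\omega$, and free Hamiltonian $H_F=d\Gamma(\omega)$ on Fock space. Inner products are antilinear in the first argument. With annihilation operators $c(g)$, put

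$$\Phi(g)=c(g)+c^\dagger(g),\qquad D(z)=e^{c^\dagger(z)-c(z)}=e^{-i\Phi(iz)}.$$

The Weyl relations read

$$D(z)D(z')=e^{-i\,\mathrm{Im}\langle z,z'\rangle}D(z+z'),\qquad D(z)^\dagger\Phi(g)D(z)=\Phi(g)+2\,\mathrm{Re}\langle g,z\rangle.\tag{5}$$

The coupling is a nonzero vector $f\in\mathfrak h$. Let $J$ be the spectral measure of $\omega$ in $f$. We assume that $\Lambda=\int dJ/\omega<\infty$, and we write $d\nu=dJ/\omega^2$. The field is *infrared regular* if $\nu$ is finite. Ohmic and sub-Ohmic fields have infinite $\nu$.

In (1) we take $H_k$ to be the sum over the parts of

$$H(a_k)=H_F+a_k\Phi(f)+a_k^2\Lambda.\tag{6}$$

The last term is the usual counterterm, and it affects only phases. The operator (6) is self-adjoint and nonnegative, and its propagator is known [17] (see Appendix A):

$$e^{-itH(a)}=e^{-ia^2\theta(t)}\,e^{-itH_F}D(az_t),\qquad z_t=\frac{1-e^{it\omega}}{\omega}f,\tag{7}$$

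with $\theta(t)=\int\sin\omega t\,d\nu$. For a Borel set $\Omega\subset(0,\infty)$ define

$$\Gamma_\Omega(t)=\int_\Omega(1-\cos\omega t)\,d\nu,\qquad \Gamma(t)=\Gamma_{(0,\infty)}(t)=\tfrac12\|z_t\|^2.$$

In the vacuum, the decoherence factor has modulus $e^{-(a_k-a_l)^2\Gamma(t)}$, which is never zero.

We say that $\sigma$ *confines* an observable $X$ to an open interval $I$ if $1_I(X)\sigma=\sigma$. For $g\in\mathfrak h$, put $M_g(t)=\mathrm{Re}\langle g,z_t\rangle$.

**Lemma 3.1.** *If $\sigma$ confines $\Phi(g)$ to an interval of length $\ell$, then the part holds a record at every time with $2a_0|M_g(t)|\ge\ell$.*

*Proof.* Put $R_k(t)=U_k(t)1_I(\Phi(g))U_k(t)^\dagger$, so that $R_kU_k\sigma=U_k\sigma$. By (5) and (7),

$$R_k(t)=1_{I+2a_kM_g(t)}\big(\Phi(e^{-it\omega}g)\big).\tag{8}$$

These are spectral projections of a single observable of that part, and their intervals are disjoint. ∎

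The useful quadratures are those for which $M_g$ has a fixed sign. If $w\ge0$ belongs to $L^2(\nu)$, then

$$g=w(\omega)\,\omega^{-1}f\quad\Longrightarrow\quad M_g(t)=\int w(\omega)(1-\cos\omega t)\,d\nu .\tag{9}$$

Confinement can be achieved with finite energy when $\langle g,\omega g\rangle<\infty$. Represent the mode $g$ on $L^2(\mathbb R)$ so that $\Phi(g)$ is multiplication by $x$. Its number operator is then

$$\frac{x^2}{4\|g\|^2}-\|g\|^2\partial_x^2-\frac12 .$$

Leave all other modes in the vacuum, and give this mode the wave function $\psi_\ell(x)=\sqrt{2/\ell}\,\cos(\pi x/\ell)$ for $|x|<\ell/2$, zero elsewhere. The mean of $H_F$ is $\langle g,\omega g\rangle/\|g\|^2$ times the mean occupation number, namely

$$E(g,\ell)=\langle g,\omega g\rangle\left[\frac{\pi^2}{\ell^2}+\frac{(\pi^2-6)\,\ell^2}{48\pi^2\|g\|^4}-\frac1{2\|g\|^2}\right].\tag{10}$$

For the converse statements we need a condition that holds for every exact state, including mixed states and states entangled among the parts.

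**Lemma 3.2.** *If $\sigma$ is $\tau$-exact, then its marginal $\sigma_j$ on each part satisfies*

$$\mathrm{Tr}\big[\sigma_j\,D\big((a_k-a_l)z_t\big)\big]=0\qquad(k\ne l,\ t\ge\tau).\tag{11}$$

*Proof.* Write $U_k=\bigotimes_jU_k^j$. By (5) and (7), $V=U_l^{j\dagger}U_k^j$ equals $D((a_k-a_l)z_t)$ up to a phase.

For $j=0$, multiply the first equation of (2) on both sides by the inverses of the pointer unitaries, and take the trace. This gives $\mathrm{Tr}[\sigma_0V]=0$.

For $j\ge1$ we have $\rho_k^j=U_k^j\sigma_jU_k^{j\dagger}$, so the second equation gives $\sigma_jV\sigma_j=0$. Hence $V$ maps the support of $\sigma_j$ into its orthogonal complement, and $\mathrm{Tr}[\sigma_jV]=0$. ∎

We call a part **non-recurrent** if there is a Borel set $\Omega$ with

$$\nu(\Omega)<\infty,\qquad \liminf_{t\to\infty}\Gamma_\Omega(t)>0.\tag{12}$$

**Theorem 3.3.**

*(a) Suppose that every part is non-recurrent, and let $\tau>0$. Each part has a quadrature $\Phi(g_j)$ and a length $\ell_j>0$ such that every state confining the $\Phi(g_j)$ to intervals of lengths $\ell_j$ is $\tau$-exact. These states include a pure product state of finite energy that differs from the vacuum in only one mode of each part.*

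*(b) If $\liminf_{t\to\infty}\Gamma(t)=0$ for some part, then no state is $\tau$-exact for any $\tau$.*

*(c) A part is non-recurrent whenever $J$ has a nonzero absolutely continuous component. An infrared-regular part is non-recurrent if and only if $\liminf_{t\to\infty}\Gamma(t)>0$.*

*Proof.* (a) Choose $\Omega$ as in (12) and put $g=1_\Omega(\omega)\omega^{-1}f$. Then $\|g\|^2=\nu(\Omega)$ and $\langle g,\omega g\rangle\le\Lambda$, and (9) gives $M_g=\Gamma_\Omega$.

The function $\Gamma_\Omega$ has no zero $t_1>0$. Such a zero would force $\omega t_1\in2\pi\mathbb Z$ almost everywhere on $\Omega$. Then $\Gamma_\Omega(nt_1)=0$ for all $n$, contrary to (12). By continuity and (12),

$$\ell=2a_0\inf_{t\ge\tau}\Gamma_\Omega(t)>0 .$$

Lemmas 3.1 and 2.1 prove exactness, and (10) supplies the state of finite energy.

(b) There are times $t_n\to\infty$ with $\|z_{t_n}\|\to0$. The map $z\mapsto D(z)$ is strongly continuous, so the trace in (11) tends to $1$ along $t_n$. Hence (11) fails.

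(c) In the first case, choose $\Omega$ inside a compact subinterval of $(0,\infty)$ so that $\nu$ restricted to $\Omega$ is absolutely continuous and nonzero. By the Riemann–Lebesgue lemma, $\Gamma_\Omega(t)\to\nu(\Omega)>0$. In the second case, take $\Omega=(0,\infty)$ for sufficiency, and use $\Gamma\ge\Gamma_\Omega$ for necessity. ∎

Suppose that each part is infrared regular or has an absolutely continuous component. The theorem then says that *exact states exist if and only if $\liminf_{t\to\infty}\Gamma(t)>0$ for every part*, that is, if and only if no vacuum decoherence factor returns arbitrarily close to modulus one.

The suggestion of [6] is therefore true for every continuum spectral density. In the permanent sense of (2) it is false for a part made of finitely many oscillators, because $\Gamma$ is then almost periodic with $\Gamma(0)=0$. For a product state $\sigma$, the system and pointers have exact spectrum broadcast structure at all $t\ge\tau$.

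Exact states may look finely tuned. The next theorem shows that they lie arbitrarily close to any given state precisely when ordinary decoherence is asymptotically complete.

**Theorem 3.4.** *Let $J$ be absolutely continuous for every part. The states that are $\tau$-exact for some finite $\tau$ are dense in trace norm if and only if $\nu$ is infinite for every part. This is equivalent to $\Gamma(t)\to\infty$ for every part.*

*Proof.* Suppose that $\nu$ is infinite. It is finite away from $\omega=0$, so there are disjoint intervals $\Omega_n$ with $1\le\nu(\Omega_n)<\infty$. Put

$$w=\sum_{n\ge1}\frac{1_{\Omega_n}}{n\,\nu(\Omega_n)}.$$

Then $\int w^2d\nu\le\sum n^{-2}<\infty$. By (9) and the Riemann–Lebesgue lemma, $\liminf_{t\to\infty} M_g(t)\ge\sum_{n\le m}1/n$ for every $m$. Hence $M_g(t)\to\infty$, and also $\Gamma(t)\to\infty$ because $w\le1$.

If this holds for every part, let $R_L$ be the product of the projections $1_{(-L,L)}(\Phi(g_j))$. For any state $\sigma$, the state $R_L\sigma R_L/\mathrm{Tr}[R_L\sigma]$ is $\tau$-exact for some finite $\tau$, by Lemmas 3.1 and 2.1. It tends to $\sigma$ in trace norm as $L\to\infty$.

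If some $\nu$ is finite, then $\Gamma\le2\nu((0,\infty))$ for that part. Fix $k\ne l$. The vacuum value of the trace in (11) is then bounded away from zero, uniformly in $t$. So (11) fails throughout a trace-norm neighborhood of the vacuum. ∎

We add three remarks.

*Preparation.* Confinement needs no postselection. Choose $v$ with $2\,\mathrm{Re}\langle g,v\rangle=1$. By (5), the operators

$$K_x=D(-xv)\,\psi_\ell(\Phi(g)-x)=\psi_\ell(\Phi(g))\,D(-xv)\tag{13}$$

satisfy $\int K_x^\dagger K_x\,dx=1$. They define a channel whose output confines $\Phi(g)$ for every input.

*Temperature.* Lemma 3.1 uses only (5) and (7). It therefore also holds in the thermal representation of Araki and Woods [18], where (7) defines the evolution with $H_F$ replaced by the generator of the free dynamics. If $J$ has an absolutely continuous component, the set $\Omega$ in part (c) is bounded away from zero, so $\Phi(g)$ is defined at every temperature. Thermal states conditioned on $\Phi(g)\in I$ are then $\tau$-exact.

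*Moving records.* The projections (8) depend on time, and Hegerfeldt's argument [19] shows that they must. Since $H_k\ge0$, the function $(1-R_k)U_k(t)\sigma$ with fixed $R_k$ extends analytically to the lower half plane. If it vanished on an interval, it would vanish at $t=0$. This would give $R_k\sigma=\sigma$ for every $k$, which is impossible.

## 4 On the energy cost of exact decoherence

Let $\mathcal E(\tau)$ be the infimum of the initial field energy $\sum_j\mathrm{Tr}[\sigma_jH_F^j]$ over all $\tau$-exact states.

**Theorem 4.1.** *If every $J_j$ has a nonzero absolutely continuous component, then*

$$\lim_{\tau\to0}\tau^2\,\mathcal E(\tau)=\frac{\pi^2}{4a_0^2}\sum_{j=0}^N\frac1{\Lambda_j}.\tag{14}$$

*The limit is approached by pure product states with two prepared modes in each part. For arbitrary $J_j$, the right side is a lower bound on the limit inferior.*

The proof uses two facts. The first is that a state of mean field energy $E$ satisfies (Appendix A)

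$$\mathrm{Tr}[\sigma\,\Phi(g)^2]\le4\|\omega^{-1/2}g\|^2E+2\|g\|^2.\tag{15}$$

The second is Bohman's inequality [20] (Appendix B): a random variable whose characteristic function vanishes for $|s|\ge1$ has second moment at least $\pi^2$.

*Proof of the lower bound.* By Lemma 3.2 it suffices to treat one part. Fix a gap $\Delta=a_k-a_l>0$. Let $\tau_n\to0$, and let $\sigma_n$ be states of energy $E_n$ with $\mathrm{Tr}[\sigma_nD(\Delta z_t)]=0$ for $t\ge\tau_n$. Suppose that $\tau_n^2E_n\to C<\infty$. We show that $C\ge\pi^2/(4\Delta^2\Lambda)$.

At short times the coupling term dominates, as in the scaling limit of [10]. Here we need this uniformly over the states $\sigma_n$, whose energies diverge. Put

$$r_t=z_t+itf=t\,q(t\omega)f,\qquad q(x)=\frac{1-e^{ix}}{x}+i.$$

We have $|q|\le2$ and $q(x)\to0$ as $x\to0$. Dominated convergence gives $\|r_t\|=o(t)$ and $\|\omega^{-1/2}r_t\|=o(t)$.

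Let $\phi_n$ be the characteristic function of $Y_n=\Delta\tau_n\Phi(f)$ in the state $\sigma_n$. With $t=s\tau_n$,

$$\phi_n(s)=\mathrm{Tr}[\sigma_ne^{-isY_n}]=\mathrm{Tr}[\sigma_nD(-i\Delta tf)].$$

Fix $s\ge1$. By (5), $D(-i\Delta tf)D(\Delta r_t)$ equals $D(\Delta z_t)$ up to a phase, so its mean is zero. The Cauchy–Schwarz inequality, the bound $|1-e^{-ix}|\le|x|$ and (15) give

$$\begin{aligned}|\phi_n(s)|^2&=\big|\mathrm{Tr}\big[\sigma_nD(-i\Delta tf)\big(1-D(\Delta r_t)\big)\big]\big|^2\le\mathrm{Tr}\big[\sigma_n\Phi(i\Delta r_t)^2\big]\\&\le\Delta^2\big(4\|\omega^{-1/2}r_t\|^2E_n+2\|r_t\|^2\big)\longrightarrow0 .\end{aligned}$$

By (15) again,

$$\langle Y_n^2\rangle\le\Delta^2\tau_n^2\big(4\Lambda E_n+2\|f\|^2\big)\longrightarrow4\Delta^2\Lambda C .$$

The laws of the $Y_n$ are therefore tight, and a subsequence converges weakly. The limit law has second moment at most $4\Delta^2\Lambda C$, and its characteristic function vanishes for $|s|\ge1$. Bohman's inequality gives $4\Delta^2\Lambda C\ge\pi^2$. Now take the infimum of $\Delta$ over the gaps and sum over the parts. ∎

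*Proof of the upper bound.* We use one mode to make the record quickly and a second mode to keep it. Fix $0<\delta<\Lambda/2$. Choose $\Omega$ as in the proof of Theorem 3.3(c), small enough that $\int_\Omega dJ/\omega<\delta$. Then choose $\epsilon>0$ so that $\Omega'=[\epsilon,1/\epsilon]\setminus\Omega$ satisfies

$$\Lambda':=\int_{\Omega'}\frac{dJ}{\omega}>\Lambda-2\delta .$$

Define

$$u=-i\,1_{\Omega'}(\omega)\,\omega^{-1}f,\qquad g=1_\Omega(\omega)\,\omega^{-1}f .$$

These modes have disjoint frequency supports. They can be prepared independently, and their energies add.

For the first mode, $\langle u,\omega u\rangle=\Lambda'$ and

$$M_u(t)=\int_{\Omega'}\sin\omega t\,d\nu=\Lambda't+O(t^3).$$

This function increases on $[0,t_0]$, where $t_0=\pi\epsilon/2$. For $\tau<t_0$, prepare $u$ in $\psi_\ell$ with $\ell=2a_0M_u(\tau)$. By Lemma 3.1, the part holds a record for $\tau\le t\le t_0$.

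Prepare $g$ in $\psi_{\ell_0}$ with $\ell_0=2a_0\inf_{t\ge t_0}\Gamma_\Omega(t)>0$. The part then also holds a record for $t\ge t_0$. The length $\ell_0$ does not depend on $\tau$, so (10) gives

$$E(u,\ell)+E(g,\ell_0)=\frac{\pi^2\Lambda'}{4a_0^2M_u(\tau)^2}+O(1)=\frac{\pi^2}{4a_0^2\Lambda'\tau^2}+O(1).$$

The product of these states over the parts is $\tau$-exact by Lemma 2.1. Multiply by $\tau^2$, let $\tau\to0$, and then let $\delta\to0$. ∎

The leading cost depends on each field only through $\Lambda_j$. It also determines the cost of redundancy. Divide one continuum field into $N+1$ frequency bands, so that $\sum_j\Lambda_j=\Lambda$. By the Cauchy–Schwarz inequality, the right side of (14) is smallest when the $\Lambda_j$ are equal. It then equals

$$\frac{(N+1)^2\pi^2}{4a_0^2\Lambda},$$

so the cost is quadratic in the number of exact records.

## 5 Examples

### 5.1 Spin-1/2 Quantum Particle

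Take $A=S_z$, so that $a_0=1$. Let each part be Ohmic, with $dJ=\eta\,\omega e^{-\omega/\omega_c}d\omega$, and write $y=\omega_ct$. Then

$$\Lambda=\eta\omega_c,\qquad \|f\|^2=\eta\omega_c^2,\qquad \Gamma(t)=\frac\eta2\ln(1+y^2),\qquad \langle f,z_t\rangle=\Lambda\,\frac{y^2-iy}{1+y^2}.$$

The vacuum decoherence factor is the power law $(1+y^2)^{-\eta/2}$.

Now confine the coupling operator $\Phi(f)$ itself to an interval of length $\ell<2\Lambda$. The two branches are separated by

$$\xi(t)=2M_f(t)=\frac{2\Lambda y^2}{1+y^2},$$

which increases with $t$. The measurement is therefore exact for all

$$t\ge\frac1{\omega_c}\sqrt{\frac{\ell}{2\Lambda-\ell}}.\tag{16}$$

For the state $\psi_\ell$, split $z_t$ into its components along and orthogonal to $f$. The first gives an overlap integral and the second a Gaussian vacuum factor. The decoherence factor of one part is

$$\mathrm{Tr}[\sigma D(z_t)]=\frac{e^{\eta y^2/2(1+y^2)}}{(1+y^2)^{\eta/2}}\;\frac{\Theta(\ell-\xi)}{\ell}\int_{-(\ell-\xi)/2}^{(\ell-\xi)/2}\left[\cos\frac{2\pi x}{\ell}+\cos\frac{\pi\xi}{\ell}\right]\cos\frac{tx}{1+y^2}\,dx,$$

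where $\Theta$ is the Heaviside function. By Theorem 4.1, the optimal preparation for small $\tau$ costs $\pi^2/(4\eta\omega_c\tau^2)$ per part, to leading order.

For large $\tau$ the vacuum needs very little alteration. Take $w=1-e^{-\omega\tau}$ in (9) and put $b=1/\omega_c$. Then

$$M_g(t)=\frac\eta2\ln\frac{1+t^2/b^2}{1+t^2/(b+\tau)^2},\qquad \|g\|^2=\eta\ln\frac{(b+\tau)^2}{b(b+2\tau)} .$$

The function $M_g$ is increasing, so conditioning on $|\Phi(g)|<M_g(\tau)$ produces a record for all $t\ge\tau$. Both $M_g(\tau)$ and $\|g\|^2$ equal $\eta\ln(\omega_c\tau)+O(1)$. In the vacuum, $\Phi(g)$ is a centered Gaussian of variance $\|g\|^2$. The excluded event therefore has probability at most

$$e^{-M_g(\tau)^2/2\|g\|^2}=O\big((\omega_c\tau)^{-\eta/2}\big).$$

### 5.2 Quantum Harmonic Oscillator

In References [5, 6] the pointer is coupled only to the probe. This arrangement can also be realized with a stable Hamiltonian, using a travelling record in the spirit of [7].

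Let $A$ be the energy of an oscillator, with $a_k=\varepsilon_k=(k+\frac12)\omega_0$. The apparatus is one massless field on a line, with $\mathfrak h=L^2(\mathbb R,dp)$ and $\omega=|p|$. For a real test function $v$ with unitary Fourier transform $\hat v$, put

$$(\iota_\pm v)(p)=1_{\{\pm p>0\}}\,|p|^{1/2}\,\hat v(p).$$

The operators $\Phi(\iota_\pm v)$ are the right- and left-moving local fields. Indeed,

$$e^{-it\omega}\iota_\pm v=\iota_\pm v(\cdot\mp t),\qquad \mathrm{Im}\langle\iota_\pm v_1,\iota_\pm v_2\rangle=\mp\tfrac12\int v_1v_2'\,dx,$$

and the ranges of $\iota_+$ and $\iota_-$ are orthogonal. Fields with disjoint supports therefore commute.

Take a nonzero real test function $h$ supported in $[-r,r]$. Set $f_\pm=\iota_\pm h$ and $f=f_++f_-$, so that $\Lambda=\int h^2dx$. Fix $d>r$. The pointer is the algebra generated by the fields in $x>d$, and the probe is the field in $x<d$. The oscillator is coupled only to the probe.

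By Plancherel's theorem,

$$M_{f_\pm}(t)=\frac12\left[\Lambda-\int h(x)h(x-t)\,dx\right],$$

which equals $\Lambda/2$ for all $t\ge2r$. Confine both $\Phi(f_+)$ and $\Phi(f_-)$ to $(-\omega_0\Lambda/2,\ \omega_0\Lambda/2)$. By (8), for $t\ge2r$ and in the branch $k$, each of the two travelling observables $\Phi(\iota_\pm h(\cdot\mp t))$ lies with certainty in

$$\big(k\,\omega_0\Lambda,\ (k+1)\,\omega_0\Lambda\big).$$

The left-moving record commutes with every bounded pointer observable $O$. As in Lemma 2.1, $\mathrm{Tr}[O\,U_k\sigma U_l^\dagger]=0$ for $k\ne l$ and $t\ge2r$. The right-moving record belongs to the pointer once $t>d+r$, and from then on the pointer states are perfectly distinguishable. The decoherence and orthogonality times are thus

$$\tau_D=2r,\qquad \tau_O=d+r>\tau_D ,$$

in the same order as in [5, 6].

Here the pointer needs no preparation. In (13) take $g=f_\pm$ and $v=\mp i\,\iota_\pm h'/\int h'^2dx$, which satisfies $2\,\mathrm{Re}\langle g,v\rangle=1$. The operators $K_x$ are then localized in $[-r,r]$ and commute with the pointer algebra. Applying the two channels to the vacuum leaves the initial pointer state unchanged.

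## 6 Summary and Conclusions

We have shown that exact decoherence and exactly orthogonal pointer states occur in the standard bosonic model of EIDT. They set in at any prescribed positive time and persist afterwards. The coupling is finite, the free Hamiltonians are included, and the energy is bounded below. For continuum spectral densities, one prepared mode in each part suffices. The exact states are dense precisely when vacuum decoherence is asymptotically complete, and their least energy at short times is given by (14). For this class of models, these results answer the question left open in [6].

They do not conflict with the impossibility results [12–14]. Our initial states are not of full rank, the fields are infinite-dimensional, the records move, and we do not model the switching on of the coupling.

Some questions remain open. We assumed that $A$ commutes with the system Hamiltonian and that the coupling is linear. Theorem 3.3 does not decide the case of a purely singular $J$ with infinite $\nu$ for which (12) fails although $\liminf\Gamma>0$. Equation (14) is asymptotic and does not give the optimum at finite $\tau$. Finally, as in [5, 6], the results concern the passage to a statistical mixture and do not explain the selection of one outcome.

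## Appendix A: The Field Hamiltonian and Its Propagator

The following facts are standard [17]. For $g$ in the domain of $\omega^{-1/2}$,

$$\|c(g)\psi\|\le\|\omega^{-1/2}g\|\,\|H_F^{1/2}\psi\|,\qquad \|c^\dagger(g)\psi\|^2=\|c(g)\psi\|^2+\|g\|^2\|\psi\|^2 .$$

As quadratic forms, $\Phi(g)^2+\Phi(ig)^2=4c^\dagger(g)c(g)+2\|g\|^2$. Together with the first bound, this proves (15).

The same bounds show that $\Phi(f)$ is infinitesimally bounded relative to $H_F$. By the Kato–Rellich theorem, $H(a)$ is self-adjoint on the domain of $H_F$. In a state of field energy $E$,

$$\langle H(a)\rangle\ge E-2|a|\sqrt{\Lambda E}+a^2\Lambda\ge0 .$$

If $v=\omega^{-1}f$ belongs to $\mathfrak h$, completing the square gives $H(a)=D(av)^\dagger H_FD(av)$. By (5),

$$e^{itH_F}e^{-itH(a)}=D(-ae^{it\omega}v)D(av)=e^{-ia^2\theta(t)}D(az_t).$$

In general, replace $f$ by $1_{[\epsilon,\infty)}(\omega)f$ and let $\epsilon\to0$. The Hamiltonians converge on their common domain, so their unitary groups converge strongly [16, Theorems VIII.21 and VIII.25]. Also $z_t$ and $\theta(t)$ converge, by dominated convergence, because $|1-e^{it\omega}|\le\omega|t|$ and $|\sin\omega t|\le\omega|t|$. This proves (7).

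## Appendix B: Characteristic Functions of Compact Support

**Theorem B.1 (Bohman [20]).** *If $\phi(s)=\langle e^{-isY}\rangle$ vanishes for $|s|\ge1$, then $\langle Y^2\rangle\ge\pi^2$.*

*Proof.* We may assume that $\langle Y^2\rangle<\infty$, so that $\phi$ is twice continuously differentiable. Since $\phi$ is integrable, $Y$ has a continuous density $p\ge0$. The function $\chi=-\phi''-\pi^2\phi$ is continuous and vanishes for $|s|\ge1$. Integration by parts gives

$$\int\chi(s)e^{isy}\,ds=2\pi(y^2-\pi^2)\,p(y).$$

The function $G(s)=\sum_{n\in\mathbb Z}e^{i\pi(s+n)}\chi(s+n)$ is continuous and has period $1$. Its Fourier coefficients are the values of the last expression at the odd multiples of $\pi$, so they are all nonnegative. Fejér's theorem gives $G(0)\ge0$. Finally, $G(0)=\chi(0)=\langle Y^2\rangle-\pi^2$. ∎
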